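# Knockoffs for interval null hypotheses at the nominal level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test the hypotheses $|\beta_j|\le\delta_j$ in a Gaussian linear model with unknown variance. Pournaderi and Xiang control the false discovery rate (FDR) at level $q$ in two ways. One adds Laplace noise and runs the knockoff filter at level $qe^{-\varepsilon}$. The other runs two least-squares filters at level $q/2$. We give a filter that runs once at level $q$, accepts every antisymmetric statistic, needs no external noise, and also controls errors of direction. It works for $n\ge2p$. For $n\ge6p$ it has a lossless version, and we prove that no such version exists for $n<4p$ when the augmented design has full rank. For sparse signals on any well-conditioned design, an explicit instance attains the optimal signal threshold. Each of the two earlier procedures fails in a regime where this instance has power tending to one.

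## 1. Introduction

### Setting

Let $y=X\beta+\zeta$ with $\zeta\sim N(0,\sigma^2I_n)$ and $\sigma>0$ unknown. The fixed $n\times p$ matrix $X$ has full column rank and unit-norm columns, and $n\ge2p$. Given $\delta_j\ge0$ and $q\in(0,1)$, we test
$$H_j:\ |\beta_j|\le\delta_j,\qquad j=1,\dots,p.$$
The FDR of a rejection set $R$ is $\mathbb E[\#\{j\in R:H_j\text{ true}\}/(|R|\vee1)]$.

Put $\Sigma=X^\top X$. Fix a knockoff matrix $\tilde X$ [2], so that
$$\tilde X^\top\tilde X=\Sigma,\qquad X^\top\tilde X=\Sigma-D,\qquad D=\operatorname{diag}(s),\qquad 0\prec D\preceq2\Sigma .$$
In particular $s_j\le2$.

A map $w(g,\tilde g)\in\mathbb R^p$ is *antisymmetric* if exchanging $g_j$ and $\tilde g_j$ negates $w_j$ and leaves the other coordinates unchanged. The ordinary knockoff filter computes $W=w(X^\top y,\tilde X^\top y)$ and rejects $R=\{j:W_j\ge T\}$, where
$$T=\min\Big\{t\in\{|W_j|\}_j\setminus\{0\}:\ \frac{1+\#\{j:W_j\le-t\}}{\#\{j:W_j\ge t\}\vee1}\le q\Big\},\qquad\min\emptyset=\infty.\tag{1}$$
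It controls the FDR when $\delta=0$ [2].

### Previous results

Pournaderi and Xiang [15] give two exact procedures for $\delta>0$.

* **FRPP** (their Theorem 3). Add independent Laplace noise of scale $2s_j\delta_j/\varepsilon$ to $X_j^\top y$ and $\tilde X_j^\top y$. For any antisymmetric statistic, running (1) at level $qe^{-\varepsilon}$ gives FDR at most $q$.
* **S-OLS** (their Theorem 2 and Corollary 1). Here $W_j$ must be a function of the least-squares coefficients of $X_j$ and $\tilde X_j$ in the augmented regression. The two-sided test is the union of two one-sided filters, each with FDR at most $q/2$. Their single-run version has an additive error term.

Freestone, Tarr, Muller and Keich [9] allow arbitrary statistics for one-sided nulls at zero with prespecified directions. Shifting the response and taking a union extends their result to interval nulls, again at level $q/2$ per side.

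Chao and Fithian [6] treat interval nulls by masking, for independent $z$-values with known variances. The Benjamini–Yekutieli (BY) procedure [5] applies at a logarithmic cost in level. Conditional calibration [8] adjusts $p$-value procedures for dependence, and for a composite null it involves a supremum over the null model. The knockoff refinements in [14, 16, 17] concern point nulls.

### What is new

1. **Theorem 1** gives FDR at most $q$ from a single run at level $q$, under the assumptions of FRPP. It removes the factor $e^{\varepsilon}$ and the Laplace noise of FRPP. It removes the factor 2 and the least-squares restriction of S-OLS. The main new tool is Lemma 2, which produces an exactly fair sign at both endpoints of the interval without knowing $\sigma$.
2. **Theorem 2** shows that perturbation alone cannot give the usual knockoff sign condition and retain power. It also shows that the number of residuals used by our lossless version is optimal within a factor of 2.
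3. **Theorem 3** determines the optimal signal threshold when a small fraction $\nu$ of the variables are signals. To first order it is
$$\max\{\delta,\ \sigma\sqrt{2\log(1/\nu)}\}$$
on every well-conditioned design, and our filter attains it. **Proposition 4** shows that FRPP, S-OLS and the valid $p$-value baselines of [15] do not.

## 2. The filter

We use a decomposition from [3, 13, 16]. Set
$$A=\Sigma-\tfrac12D,\qquad \xi=\tfrac12(X+\tilde X)^\top y,\qquad Z=D^{-1}(X-\tilde X)^\top y.$$
Let $m=n-\operatorname{rank}[X\ \tilde X]\ge n-2p$. Let $e\in\mathbb R^m$ be the coordinates of $y$ in a fixed orthonormal basis of the orthogonal complement of the columns of $[X\ \tilde X]$.

The Gram identities imply that $\xi,Z_1,\dots,Z_p,e$ are independent, with
$$\xi\sim N(A\beta,\sigma^2A),\qquad Z_j\sim N(\beta_j,\tau_j^2),\qquad e\sim N(0,\sigma^2I_m),$$
where $\tau_j^2=2\sigma^2/s_j$. Moreover,
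$$X_j^\top y=\xi_j+\tfrac12s_jZ_j,\qquad \tilde X_j^\top y=\xi_j-\tfrac12s_jZ_j.$$
All rules below are Borel, and we ignore events of probability zero.

**Step 1.** Using only $\xi$ and the design, declare each coordinate *free* or *pivoted*. For each pivoted coordinate choose a pivot $c_j=c_j(\xi)$ with $|c_j|\ge\delta_j$.

**Step 2.** Form the pairs $(g_j,\tilde g_j)$.

* If $j$ is pivoted, use $(X_j^\top y,\ \tilde X_j^\top y+s_jc_j)$.
* If $j$ is free and $|Z_j|>\delta_j$, use $(X_j^\top y,\ \tilde X_j^\top y)$ unchanged.
* If $j$ is free and $|Z_j|\le\delta_j$, call $j$ *redrawn*. Take the next four unused entries $e_{j1},\dots,e_{j4}$ of $e$, and put
$$E_j=\tfrac2{s_j}(e_{j1}^2+e_{j2}^2),\qquad E_j'=\tfrac2{s_j}(e_{j3}^2+e_{j4}^2),$$
$$u_j=\delta_j-(-1)^{\lfloor E_j/(4\delta_j|Z_j|)\rfloor}|Z_j|,\qquad M_j=\sqrt{u_j^2+E_j'}-u_j.\tag{2}$$
Use the pair $\xi_j\pm\frac12s_j(\delta_j+M_j)$. If $e$ runs out of entries, abort and reject nothing.

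**Step 3.** Compute any antisymmetric statistic $w=w(g,\tilde g)$. It may also depend arbitrarily on $\xi$ and the design. Put $d_j=\operatorname{sgn}(w_j)\operatorname{sgn}(g_j-\tilde g_j)$ and
$$W_j=\begin{cases}-|w_j|&\text{if $j$ is redrawn},\\ 0&\text{if $j$ is pivoted and } d_jc_j<\delta_j,\\ w_j&\text{otherwise.}\end{cases}$$

**Step 4.** Apply (1) at level $q$. For each $j\in R$, reject $H_j$ and report that $d_j\beta_j>\delta_j$.

**Theorem 1.** For all $n\ge2p$, $\beta$, $\sigma$ and $\delta$, and all choices in Steps 1 and 3,
$$\mathrm{FDR}\ \le\ \mathbb E\,\frac{\#\{j\in R:\ d_j\beta_j\le\delta_j\}}{|R|\vee1}\ \le\ q .$$
The constant $q$ cannot be lowered.

Three special cases are worth noting.

* **All coordinates pivoted.** No residuals are used, so the filter never aborts, even at $n=2p$.
* **All coordinates free and $n\ge6p$.** The filter never aborts. We call this version *lossless*: each variable with $|Z_j|>\delta_j$ keeps its original pair, and the statistic may select it in either direction. If $\sigma$ is known, the residuals can be simulated and $n\ge2p$ suffices.
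* **All coordinates free and $\delta=0$.** This is the ordinary knockoff filter. For every $n\ge2p$, the two filters also agree with probability tending to one as $\delta\to0$.

The direction $d_j$ comes from [3], and screening on it comes from [9]. The pivot rule combines that screening with a data-dependent form of the shift in [15]. Rule (2) is in the spirit of the Hodges–Lehmann test [10], which is exact at both endpoints of an interval. Using an exponential variable to realize a Boltzmann factor at unknown temperature is reminiscent of [7].

## 3. Proof of Theorem 1

The first lemma is known. We include the leave-one-out proof of [4].

**Lemma 1.** Suppose the $|W_j|$ are deterministic and the signs are independent. Suppose $\mathbb P(W_j>0)\le\mathbb P(W_j<0)$ for all $j$ in a set $\mathcal N$. Then (1) gives $\mathbb E[|R\cap\mathcal N|/(|R|\vee1)]\le q$.

*Proof.* Let $T_j$ be the threshold (1) computed with $W_j$ replaced by $|W_j|$. Put
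$$a_j=\frac{1\{|W_j|\ge T_j\}}{1+\#\{k\ne j:W_k\le-T_j\}}.$$
This is independent of the sign of $W_j$. Since $T=T_j$ when $W_j>0$,
$$\mathbb E\frac{|R\cap\mathcal N|}{|R|\vee1}\le q\,\mathbb E\sum_{j\in\mathcal N}a_j1\{W_j>0\}\le q\,\mathbb E\sum_{j=1}^pa_j1\{W_j<0\}.$$
Only indices in $J=\{j:W_j\le-T_j\}$ contribute to the last sum.

Let $j,k\in J$ with $T_j\le T_k$. Both $W_j$ and $W_k$ are at most $-T_j$, so flipping either one gives the same counts in (1) at $t=T_j$. Hence $T_k=T_j$. Thus $T_j$ is constant on $J$, and $a_j\le1/|J|$ for $j\in J$. The sum is therefore at most 1. ∎

**Lemma 2.** Let $Z\sim N(\beta,\tau^2)$ and $E,E'\sim\tau^2\chi^2_2$ be independent. Set $M=|Z|-\delta$ if $|Z|>\delta$, and define $M$ by (2) otherwise. If $d\in\{\pm1\}$ and $d\beta\le\delta$, then
$$\mathbb P(dZ>\delta\mid M)\le\tfrac12 .$$
Equality holds when $d\beta=\delta$.

*Proof.* Since $M$ depends on $Z$ only through $|Z|$, we may take $d=1$. Let $\varphi$ be the $N(0,\tau^2)$ density. Recall that $\mathbb P(E>x)=e^{-x/(2\tau^2)}$, and likewise for $E'$.

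First let $\beta=\delta$. Then $|Z|$ has density $\varphi(\delta-z)+\varphi(\delta+z)$. For $0<z<\delta$, put
$$r=\frac{\varphi(\delta+z)}{\varphi(\delta-z)}=e^{-4\delta z/(2\tau^2)}.$$
Given $|Z|=z$, the integer $\lfloor E/(4\delta z)\rfloor$ equals $k\ge0$ with probability $(1-r)r^k$. It is therefore even with probability
$$\frac1{1+r}=\frac{\varphi(\delta-z)}{\varphi(\delta-z)+\varphi(\delta+z)}.$$
We have $u=\delta-z$ in the even case and $u=\delta+z$ in the odd case. So, on the event $\{|Z|\le\delta\}$, the variable $u$ has sub-probability density $\varphi(u)$ on $(0,2\delta)$.

For $x\ge0$,
$$\mathbb P\big(\sqrt{u^2+E'}-u>x\mid u\big)=e^{-((u+x)^2-u^2)/(2\tau^2)}=\frac{\varphi(u+x)}{\varphi(u)}.$$
Integrating over $u$ gives the first identity below. The other two follow directly from $M=|Z|-\delta$.
$$\begin{aligned}
\mathbb P_\delta(|Z|\le\delta,\ M>x)&=\int_x^{x+2\delta}\varphi,\\
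\mathbb P_\delta(Z<-\delta,\ M>x)&=\int_{x+2\delta}^\infty\varphi,\\
\mathbb P_\delta(Z>\delta,\ M>x)&=\int_x^\infty\varphi.
\end{aligned}$$
The first two add up to the third. Hence, for every Borel set $C$,
$$\mathbb P_\delta(Z>\delta,\ M\in C)=\mathbb P_\delta(Z\le\delta,\ M\in C).$$
This proves the equality case.

Now let $\beta<\delta$. The likelihood ratio of $(Z,E,E')$ under $\beta$ against $\delta$ is $\ell(Z)$, where $\ell(z)=\varphi(z-\beta)/\varphi(z-\delta)$ is decreasing. Therefore
$$\begin{aligned}
\mathbb P_\beta(Z>\delta,\ M\in C)&\le\ell(\delta)\,\mathbb P_\delta(Z>\delta,\ M\in C)\\
&=\ell(\delta)\,\mathbb P_\delta(Z\le\delta,\ M\in C)\le\mathbb P_\beta(Z\le\delta,\ M\in C).
\end{aligned}$$
∎

**Proof of Theorem 1.** Append independent $N(0,\sigma^2)$ entries to $e$ so that it never runs out. The actual rejection set is either the one obtained in this way or empty. It therefore suffices to treat the extended filter.

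Given $(\xi,Z)$, the assigned quadruples are independent with the same law. We may thus give every coordinate its own pair $(E_j,E_j')$ of independent $\tau_j^2\chi_2^2$ variables.

Define $M_j$ as in Lemma 2 for free $j$, and put $M_j=|Z_j-c_j|$ for pivoted $j$. The unordered pair $\{g_j,\tilde g_j\}$ equals
$$\{\xi_j\pm\tfrac12s_j(\delta_j+M_j)\}\quad\text{(free)},\qquad\{\xi_j+\tfrac12s_jc_j\pm\tfrac12s_jM_j\}\quad\text{(pivoted)}.$$
By antisymmetry, $w_j=\operatorname{sgn}(g_j-\tilde g_j)\,v_j$, where $v=w(g\vee\tilde g,\ g\wedge\tilde g)$ is a function of $(\xi,M)$. So the directions $d_j=\operatorname{sgn}v_j$ and the magnitudes $|W_j|$ are functions of $(\xi,M)$.

Condition on $(\xi,M)$. The triples $(Z_j,E_j,E_j')$ remain independent, because each $M_j$ depends only on $\xi$ and its own triple. When $W_j\ne0$,
$$W_j>0\iff\begin{cases}d_jZ_j>\delta_j&\text{for free }j,\\ d_j(Z_j-c_j)>0&\text{for pivoted }j.\end{cases}$$
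Hence the signs are conditionally independent.

Let $\mathcal N=\{j:W_j\ne0,\ d_j\beta_j\le\delta_j\}$, which is fixed under the conditioning. For free $j\in\mathcal N$, Lemma 2 gives $\mathbb P(W_j>0\mid\xi,M)\le1/2$. For pivoted $j\in\mathcal N$, we have $d_j\beta_j\le\delta_j\le d_jc_j$. The conditional odds of a positive sign are then
$$\exp\{2d_j(\beta_j-c_j)M_j/\tau_j^2\}\le1.$$
Lemma 1 now gives the bound conditionally, and hence unconditionally.

For sharpness, take the lossless version with $w_j=(p+1-j)\operatorname{sgn}(g_j-\tilde g_j)$. Let $k\to\infty$ and $p/k\to\infty$. Choose $\beta_1,\dots,\beta_k$ so large that $W_1,\dots,W_k>0$ with probability tending to one. Put $\beta_j=\delta_j$ for $j>k$, so that the remaining signs are independent and fair.

By the strong law of large numbers, the longest initial segment of indices that satisfies the inequality in (1) contains $(2q/(1-q)+o_P(1))k$ nulls. Asymptotically half of them are rejected. The false discovery proportion therefore tends to $q$ in probability. ∎

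## 4. Two impossibility results

The analysis in [15] rests on a bound from [4] on the conditional odds of a positive sign. For a filter run at the nominal level, that bound is the *sign condition*
$$\mathbb P(W_j>0\mid|W_j|,W_{-j})\le\mathbb P(W_j<0\mid|W_j|,W_{-j})\quad\text{whenever }|\beta_j|\le\delta_j.\tag{3}$$
The proof above establishes (3) for the versions of our filter that never abort.

A *lossless scheme* is the all-free filter with rule (2) and its abort clause replaced by an arbitrary rule. That rule may be any randomized function of $y$ that does not depend on $(\beta,\sigma)$ and returns values $M_j>-\delta_j$ for the redrawn coordinates.

**Theorem 2.** Suppose that every $\delta_j>0$.

(a) Let $(g,\tilde g)$ be any randomized function of $y$ that does not depend on $\beta$. Let $W=w(g,\tilde g)$, with no sign correction. If (3) holds for every antisymmetric $w$, then $\mathbb P_\beta(R\ne\emptyset)\le q$ for every $\beta\in\mathbb R^p$.

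(b) If a lossless scheme satisfies (3) for every statistic and every $\sigma$, then $m\ge2p$. When $[X\ \tilde X]$ has full rank, this means $n\ge4p$.

For comparison, rule (2) needs only $m\ge4p$.

**Proof of (a).** Applying (3) to both $w$ and $-w$ gives equality. So the law of $W$ is invariant under each sign flip when $\beta\in\prod_j[-\delta_j,\delta_j]$.

For each Borel set $C$, the map $\beta\mapsto\mathbb P_\beta(W\in C)$ is a Gaussian integral of a bounded function, and so is real analytic. The invariance therefore extends to all $\beta$. Now apply Lemma 1 conditionally on $|W|$, with $\mathcal N=\{1,\dots,p\}$. ∎

**Proof of (b).** Put $M_j=|Z_j|-\delta_j$ when $|Z_j|>\delta_j$. Let $\varphi_j$ be the $N(0,\tau_j^2)$ density.

*The signs must be exactly fair.* Fix $\psi\in\{\pm1\}^p$ and take $\beta_j=\psi_j\delta_j$. Let $B_j=1\{\psi_jZ_j>\delta_j\}$. Use the statistic
$$w_j=\psi_j\operatorname{sgn}(g_j-\tilde g_j)\,\chi(\xi,M),$$
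where $\chi$ is a Borel injection into $(0,\infty)$. It is antisymmetric because $M_j=|g_j-\tilde g_j|/s_j-\delta_j$.

Then $W_j=(2B_j-1)\chi(\xi,M)$, and (3) says that $\mathbb P(B_j=1\mid\xi,M,B_{-j})\le1/2$. Since $\mathbb P(B_j=1)=1/2$, equality holds. So the law of $(\xi,M,B)$ is invariant under flipping any bit.

On $\{B=(1,\dots,1)\}$ we have $M_j=\psi_jZ_j-\delta_j$ for all $j$. Consequently, given $\xi$, the sub-probability density of $M$ on *each* bit pattern is
$$\prod_j\varphi_j(x_j),\qquad x\in(0,\infty)^p.\tag{4}$$
The laws $N(A\beta,\sigma^2A)$ of $\xi$ are mutually absolutely continuous. We can therefore fix one value of $\xi$ at which (4) holds for all $\psi$ and all $\sigma\in\{1,2,\dots\}$. At this value, $M$ is obtained from $(Z,e)$ by one fixed Markov kernel.

*The law of the redrawn values is forced.* For $\lambda\in\{-1,0,1\}^p$, let $F_\lambda$ be the event that $\operatorname{sgn}(Z_j)1\{|Z_j|>\delta_j\}=\lambda_j$ for all $j$. We claim that the sub-probability density of $M$ on $F_\lambda$ is $\prod_jf_j(x_j)$, where
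$$f_j(x)=\begin{cases}\varphi_j(x)&\text{if }\lambda_j=\psi_j,\\ \varphi_j(x+2\delta_j)&\text{if }\lambda_j=-\psi_j,\\ \varphi_j(x)-\varphi_j(x+2\delta_j)&\text{if }\lambda_j=0.\end{cases}$$

We use induction on the number of zeros of $\lambda$. If $\lambda_j\ne0$, then $Z_j=\lambda_j(\delta_j+M_j)$ on $F_\lambda$. Changing $\psi_j$ thus multiplies the true law and the claimed density by the same likelihood ratio. So we may assume $\psi_j=\lambda_j$ whenever $\lambda_j\ne0$.

The event $\{B_j=1\text{ exactly when }\lambda_j\neq0\}$ is the disjoint union of the events $F_{\lambda'}$, where $\lambda'$ arises from $\lambda$ by replacing any subset of its zeros by the corresponding $-\psi_j$. The claimed densities for these events sum to (4). Every term with $\lambda'\ne\lambda$ is correct by induction, so the remaining term is correct as well. When $\lambda$ has no zeros there are no other terms, which gives the base case.

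*An information bound.* Take $\psi=(1,\dots,1)$ and condition on $F_0$. Let $P_\sigma$ and $Q_\sigma$ be the conditional laws of $(Z,e)$ and of $M$. A Markov kernel cannot decrease the Hellinger affinity $\operatorname{aff}(P,P')=\int\sqrt{dP\,dP'}$. Hence
$$\operatorname{aff}(P_\sigma,P_{2\sigma})\le\operatorname{aff}(Q_\sigma,Q_{2\sigma}).$$

Let $\sigma\to\infty$. The conditional law of $Z$ tends in total variation to the uniform law on $\prod_j[-\delta_j,\delta_j]$. Each entry of $e$ contributes affinity $(4/5)^{1/2}$. So the left side tends to $(4/5)^{m/2}$.

By the claim, the $M_j/\tau_j$ are independent under $Q_\sigma$. Their densities tend to $xe^{-x^2/2}$ pointwise, and hence in $L^1$. The affinity between this density and its dilation by 2 is $\frac12\int_0^\infty xe^{-5x^2/16}dx=4/5$. So the right side tends to $(4/5)^p$. This gives $m\ge2p$. ∎

## 5. The optimal signal threshold

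Fix $q$ and $\Lambda\ge2$, and let $p\to\infty$. All other quantities may depend on $p$. Assume that $\delta_j=\delta$ for all $j$, and that
$$\|\Sigma\|\le\Lambda,\qquad A\succeq I/\Lambda,\qquad s_j\ge1/\Lambda.\tag{5}$$
Every design sequence with bounded condition number satisfies (5) for some $\Lambda$, with $s_j=\lambda_{\min}(\Sigma)$.

Let the $\beta_j$ be i.i.d. and independent of the noise. For some $b>\delta$, assume
$$\mathbb P(|\beta_j|>\delta)=\mathbb P(|\beta_j|\ge b)=\nu,\qquad \mathbb E\beta_j^2\le\Lambda\nu b^2,\qquad\nu\to0,\quad p\nu\to\infty.\tag{6}$$
Write
$$L=\log(1/\nu),\qquad S=\{j:|\beta_j|>\delta\},\qquad\mathrm{Power}=\frac{\mathbb E|R\cap S|}{p\nu}.$$
Note that $|S|/(p\nu)\to1$ in mean. The *two-point prior* puts mass $\nu$ at $b$ and the rest at $0$.

Let $U=A^{-1}\xi$, which has law $N(\beta,\sigma^2A^{-1})$ given $\beta$. Choose $\theta\in(0,1/4)$ with $\theta\to0$ and $\theta^2L\to\infty$. Pivot every coordinate, using
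$$\begin{aligned}
c_j&=\operatorname{sgn}(U_j)\max\{\delta,\ (1-\theta)|U_j|\},\\
w_j&=\operatorname{sgn}(U_j)\operatorname{sgn}(g_j-\tilde g_j)\min\Big\{|U_j|,\ \frac{|g_j|}{1-4\theta},\ \frac{|\tilde g_j|}{1-4\theta}\Big\}.
\end{aligned}\tag{7}$$
Here $d_j=\operatorname{sgn}U_j$, so $W=w$. By Theorem 1, this filter has FDR at most $q$ for every $\beta$. It uses neither $\sigma$ nor $b$. The single choice $\theta\asymp1/\log\log p$ covers all polynomially small $\nu$.

**Theorem 3.** Assume (5) and (6).

(a) The filter (7) has $\mathrm{Power}\to1$ provided that
$$\frac{b-\delta}{\sigma}\to\infty\qquad\text{and}\qquad\liminf\frac{b}{\sigma\sqrt{2L}}>1.$$

Conversely, consider any procedure with FDR at most $q$ for all $\beta$. It may know $\sigma$, $b$ and $\nu$.

(b) If $\limsup b/(\sigma\sqrt{2L})<1$, then $\limsup\mathrm{Power}\le q$ under the two-point prior.

(c) If $(b-\delta)/\sigma$ is bounded and $q<1/2$, then $\limsup\mathrm{Power}<1$ under the prior with masses $\nu,\nu,1-2\nu$ at $b,\delta,0$.

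Power $q$ is trivial, since one can reject everything with probability $q$. For point nulls the threshold $\sigma\sqrt{2L}$ is familiar; see [1, 11], and [12] for knockoffs. The statistic (7) uses the screen-and-clean idea, as in [11].

### Proof of (a)

Choose $h$ with $h/\sigma\to\infty$ and $h=o(\min\{b-\delta,\theta b\})$. Call $j$ *quiet* if
$$|U_j-\beta_j|\le h,\qquad|Z_j-\beta_j|\le h,\qquad|X_j^\top\zeta|\le h.$$
These three errors are independent of $\beta$, are centered, and have variance at most $2\Lambda\sigma^2$. So quietness is independent of $\beta$ and has probability $1-o(1)$, uniformly in $j$. All inequalities below hold for large $p$.

*Signals.* Let $I_j=((\Sigma-I)\beta)_j$. It is independent of $\beta_j$ because $\Sigma_{jj}=1$. By (5) and (6), $\sum_j\mathbb EI_j^2\le\Lambda^3p\nu b^2$. The expected number of signals with $|I_j|>\theta b$ is therefore at most $\Lambda^3p\nu^2/\theta^2=o(p\nu)$.

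Consider a quiet signal with $|I_j|\le\theta b$. By symmetry, suppose $\beta_j\ge b$. Then $U_j>0$ and
$$Z_j-c_j=\min\{Z_j-\delta,\ Z_j-(1-\theta)U_j\}\in(0,\ \theta\beta_j+2h].$$
We have $g_j=\beta_j+I_j+X_j^\top\zeta$ and $s_j\le2$. Hence
$$g_j>\tilde g_j=g_j-s_j(Z_j-c_j)\ge(1-3\theta)\beta_j-5h\ge(1-4\theta)\beta_j.$$
It follows that $W_j\ge b-h$. In expectation, all but $o(p\nu)$ signals are of this kind.

*Nulls.* Fix $\eta>0$ such that $(1-2\eta)b\ge\sigma\sqrt{2L}$. A null with $|W_j|\ge b-h$ has $|U_j|>\delta+h$, so it is not quiet.

The expected number of indices with $|(\Sigma\beta)_j|>\eta b$ is at most $\Lambda^3p\nu/\eta^2$. By independence, the expected number of these that are not quiet is $o(p\nu)$.

For any other index, $|W_j|\ge b-h$ forces
$$|X_j^\top\zeta|\ge(1-4\theta)(b-h)-\eta b\ge\sigma\sqrt{2L}.$$
This has probability $O(\nu/\sqrt L)=o(\nu)$. So the expected number of nulls with $|W_j|\ge b-h$ is $o(p\nu)$.

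*The threshold.* We have shown that $(1-o_P(1))p\nu$ signals satisfy $W_j\ge b-h$, while only $o_P(p\nu)$ indices satisfy $W_j\le-(b-h)$. Since $p\nu\to\infty$, the ratio in (1) at $t=b-h$ tends to zero in probability. Thus $R\supseteq\{j:W_j\ge b-h\}$ with probability tending to one. ∎

### Proof of (b) and (c)

**Lemma 3.** Under the two-point prior the following hold.

(i) Suppose that $\mathrm{FDR}\le q$, and that $\mathbb E[|R\cap S|\,1\{|R|\le Cp\nu\}]=o(p\nu)$ for every fixed $C$. Then $\limsup\mathrm{Power}\le q$.

(ii) Let $Q$ be a random set and fix $\eta>0$. Suppose that, given $\beta_{-j}$, the event $\{j\in Q\}$ is a possibly randomized test between two Gaussian laws, corresponding to $\beta_j=0$ and $\beta_j=b$. Suppose these laws have a common covariance and Mahalanobis distance $\mu_j$, with $\mu_j^2\le2(1-2\eta)L$ for all $j$. Then
$$\mathbb E|Q\cap S|\le o(p\nu)+2\nu^\eta\,\mathbb E|Q\setminus S|.$$

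*Proof.* (i) Let $C>2$. If $|R|>Cp\nu$ and $|S|\le2p\nu$, the false discovery proportion is at least $1-2/C$. Hence $\mathbb P(|R|>Cp\nu)\le q/(1-2/C)+o(1)$. The same bound follows for the power. Let $C\to\infty$.

(ii) Under $\beta_j=b$, the log likelihood ratio is $N(\mu_j^2/2,\mu_j^2)$. By Chebyshev's inequality, it exceeds $(1-\eta)L$ with probability at most $2/(\eta^2L)$. Therefore
$$\mathbb P(j\in Q\mid\beta_j=b)\le\frac{2}{\eta^2L}+\nu^{\eta-1}\,\mathbb P(j\in Q\mid\beta_j=0).$$
Multiply by $\nu$, sum over $j$, and use $1-\nu\ge1/2$. ∎

For (b), let $Q=R$ if $|R|\le Cp\nu$, and $Q=\emptyset$ otherwise. Apply (ii) with the observation $y$, for which $\mu_j=b/\sigma$. This gives $\mathbb E|Q\cap S|=o(p\nu)$, and (i) finishes the proof.

For (c), let $\alpha_j$ and $\alpha_j'$ be the probabilities of $j\notin R$ given $\beta_j=b$ and given $\beta_j=\delta$. Cauchy–Schwarz applied to the likelihood ratio gives
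$$\alpha_j'\le e^{(b-\delta)^2/(2\sigma^2)}\sqrt{\alpha_j}.$$
Suppose the power tends to one along a subsequence. Then the average of the $\alpha_j$ tends to zero, and so does the average of the $\alpha_j'$. The procedure therefore makes at least $(1-o_P(1))p\nu$ false rejections and at most $(1+o_P(1))p\nu$ true ones. So $\liminf\mathrm{FDR}\ge1/2$ along that subsequence, a contradiction. ∎

### The earlier procedures miss the threshold

**Proposition 4.** Under the two-point prior, $\limsup\mathrm{Power}\le q$ in each of the following cases.

(a) The procedure is FRPP, with any $\varepsilon$, $s$ and statistic, and $(b-\delta)\log p=o(\delta)$. In fact, whenever $\delta>0$ and $\|\beta\|_\infty\le b$, FRPP satisfies, for every $\sigma$,
$$\mathbb P(R\ne\emptyset)\le q\,(pq)^{(b-\delta)/\delta}.\tag{8}$$

(b) The procedure is two-sided S-OLS, with any admissible $s$ and statistic. The matrix $\Sigma$ is block diagonal with $2\times2$ blocks of fixed correlation $\rho$, and $\limsup b\sqrt{1-\rho^2}/(\sigma\sqrt{2L})<1$.

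(c) The procedure is BY or knockoff-assisted Benjamini–Hochberg, as used in [15], and $\limsup(b-\delta)/(\sigma\sqrt{2L})<1$.

Each case contains examples where the filter (7) has power tending to one.

* For (a), take $\delta=\sigma\log^3p$ and $b=\delta+\sigma\log p$.
* For (b), take $\delta=b/2$ and fix $b/(\sigma\sqrt{2L})$ strictly between $1$ and $(1-\rho^2)^{-1/2}$.
* For (c), take $\delta=\sigma\sqrt{2L}$ and $b=3\delta/2$.

**Proof of (a).** A rejection at level $qe^{-\varepsilon}$ requires $e^\varepsilon\le pq$, so assume this. FRPP with parameters $(\delta,\varepsilon,q)$ has the same noise and the same working level as FRPP with parameters
$$\big(b,\ \varepsilon b/\delta,\ qe^{\varepsilon(b-\delta)/\delta}\big).$$
For the latter, every hypothesis is null, so its FDR equals $\mathbb P(R\neq\emptyset)$. The FRPP theorem quoted in Section 1 gives $\mathbb P(R\ne\emptyset)\le qe^{\varepsilon(b-\delta)/\delta}$; this is trivial if the right side is at least 1. Using $e^\varepsilon\le pq$ gives (8), and the power bound follows.

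**Proof of (b).** The two augmented least-squares coefficients of variable $j$ are $(U_j\pm Z_j)/2$. So, in either one-sided run, $W_j$ is a function of $(U_j,Z_j)$.

Given $\beta$, these are independent linear unbiased estimators of $\beta_j$. The Gauss–Markov theorem, applied to their precision-weighted mean, gives
$$\mu_j^2=b^2\Big(\frac1{\operatorname{Var}(U_j\mid\beta)}+\frac1{\operatorname{Var}(Z_j\mid\beta)}\Big)\le\frac{b^2}{\sigma^2(\Sigma^{-1})_{jj}}=\frac{b^2(1-\rho^2)}{\sigma^2}.$$

Fix $\kappa\in(0,1)$. Choose a deterministic quantile $t$ with
$$\mathbb E\#\{j\in S:W_j>t\}\le\kappa p\nu\le\mathbb E\#\{j\in S:W_j\ge t\}.$$
Let $V=\#\{j\notin S:W_j\ge t\}$. Lemma 3(ii) gives $\mathbb EV/(p\nu)\to\infty$. The blocks are independent, so $\operatorname{Var}V\le2\mathbb EV$. Hence $V/(p\nu)\to\infty$ in probability.

On $\{T\le t\}$, the false discovery proportion of this run is therefore $1-o_P(1)$. Its FDR is at most $q/2$, so $\mathbb P(T\le t)\le q/2+o(1)$. On $\{T>t\}$, it rejects only indices with $W_j>t$. Its power is thus at most $q/2+\kappa+o(1)$. Add the two runs and let $\kappa\downarrow0$.

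**Proof of (c).** Both procedures have FDR at most $q$. They use the $p$-values $2\Phi((\delta-|\hat\beta_j|)/\mathrm{sd}_j)$, where $\Phi$ is the standard normal distribution function. Here $\hat\beta$ is the least-squares estimator or $Z$, and its standard deviations satisfy $\mathrm{sd}_j\ge\sigma$.

Both reject only $p$-values that are at most $q|R|/p$. On $\{|R|\le Cp\nu\}$, a rejected signal must therefore satisfy
$$\frac{|\hat\beta_j-b|}{\mathrm{sd}_j}\ge(1-o(1))\sqrt{2L}-\frac{b-\delta}{\sigma}\to\infty.$$
This has probability $o(1)$, uniformly in $j$. Apply Lemma 3(i). ∎

## 6. Limitations

For unknown $\sigma$ and a full-rank augmented design, we do not know whether a lossless scheme exists when $4p\le n<6p$. Theorem 3 is asymptotic, assumes the prior (6), and determines the sparsity threshold only to first order. The power comparisons in Proposition 4 hold in the stated regimes. We do not claim that our rejection set contains that of an earlier method on every data set.
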